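\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\renewcommand{\Im}{{\operatorname{Im}\,}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calK}{{\mathcal K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}[definition]{Remark}

\begin{document}
\title[Integer periods and Calogero-Moser curves]{Differentials with integer periods and Calogero-Moser curves: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grushevsky and Krichever identified the curves carrying two second kind differentials with integer periods and one double pole as the normalizations of spectral curves of the elliptic Calogero-Moser system. We give an elementary proof of their theorem. The equation of such a curve is determined by a single fiber over the elliptic curve, and any fiber can be obtained by adjusting the diagonal of the Lax matrix. The positions of the particles can thus be prescribed arbitrarily.
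\end{abstract}

\maketitle

\section*{Introduction}
In \cite{grkr} Grushevsky and Krichever showed that a condition on the periods of two real-normalized differentials singles out, in the moduli space of pointed curves, the normalized spectral curves of the elliptic Calogero-Moser system. The harder half of their theorem produces a configuration of particles from a curve. For this they construct a Baker-Akhiezer function, restrict the theta function to an elliptic curve in the Jacobian, prove that its zeroes move as Calogero-Moser particles, and recover the curve from that motion, following the theory of elliptic solutions of the KP equation developed in \cite{kr-cm}. The same curves are the tangential covers of Treibich and Verdier \cite{trve}, \cite{tr}; see \cite[Sec.~6.3.5]{doma} for an exposition and for a birational identification of the corresponding Krichever data with Higgs pairs. In this approach too, one passes from the curve to the integrable system by means of a line bundle on the curve.

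In this paper we prove the theorem (see theorem \ref{thm:main} for the statement) without line bundles, Jacobians, differential equations, or general position arguments. Integrating one of the two differentials gives a function on the curve, and hence an equation $R(k,z)=0$ for it. Liouville's theorem shows that $R$ is determined by the polynomial $R(k,z_0)$, for any one point $z_0\ne 0$. It then suffices to give the numerical matrix $L(z_0)$ a prescribed characteristic polynomial. The diagonal entries of $L$ are the momenta, which are free, so this is possible by a theorem of Friedland \cite{fr}, whose proof takes a few lines and is included.

Most of the ingredients are known. Tangential functions and polynomials come from \cite{kr-cm}, \cite{trve}, \cite{tr}, and formula \eqref{pair} below is used in \cite{grkr} for the easier half of the theorem. The shift of $k$ that reduces the pole of $R$ to a simple one is also the basis of the parametrization of spectral curves by D'Hoker and Phong \cite{pd}, and of Krichever's short proof of it recorded in \cite{va}; lemma \ref{lm:fiber} could be deduced from that parametrization. Solving for the momenta at fixed positions is a familiar problem in quantum/classical duality, see \cite{ko}. Our contribution is to use a single fiber and Friedland's theorem in place of the inverse spectral transform, a step that we have not seen elsewhere. The proofs below rely on none of these papers. They use only basic facts about compact Riemann surfaces and Weierstrass functions, and the fact that $N$ hypersurfaces in $\PP^N$ have a common point.

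\section{Integer periods and the Calogero-Moser locus}
Throughout, $C$ is a compact connected Riemann surface of genus $g\ge1$, and $p\in C$.

\begin{definition}
An {\em integral pair} on $(C,p)$ consists of two $\RR$-linearly independent differentials $\Phi_1,\Phi_2\in H^0(C,K_C+2p)$ whose periods are all integers. The pair is {\em primitive} if it generates the group $\Gamma$ of all elements of $H^0(C,K_C+2p)$ with integer periods.
\end{definition}

A differential with only one pole has no residue, and a holomorphic differential with real periods is zero. Thus an element of $H^0(C,K_C+2p)$ with real periods is determined by the coefficient of its double pole. It follows that $\Gamma\subset\RR\Phi_1+\RR\Phi_2$, that both $\Phi_i$ have a double pole, and that $\tau:=(\Phi_2/\Phi_1)(p)$ is not real. We always order the pair so that $\Im\tau>0$, and call $\tau$ its {\em modulus}. The differential $\Phi_2-\tau\Phi_1$ is holomorphic, with periods in $\Lambda:=\ZZ+\tau\ZZ$, and defines a map
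\begin{equation}\label{cover}
 z:C\to E_\tau:=\CC/\Lambda,\qquad dz=\Phi_2-\tau\Phi_1,\qquad z(p)=0.
\end{equation}
For a loop $\gamma$ on $C$ and integers $m,n$ we then have
\begin{equation}\label{periods}
 \int_\gamma dz=m+n\tau\quad\Longleftrightarrow\quad \int_\gamma\Phi_1=-n,\quad \int_\gamma\Phi_2=m.
\end{equation}
If $z$ were constant, $\Phi_1$ would be the differential of a function with a single simple pole, which is impossible for $g\ge 1$. The degree $N\ge1$ of $z$ is called the {\em degree} of the pair.

\begin{definition}
Let $\widehat\calK_{g,N}^\tau\subset\calM_{g,1}$ be the locus of $(C,p)$ that have an integral pair of modulus $\tau$ and degree $N$, and let $\calK_{g,N}^\tau$ be the locus where this pair can be chosen primitive. We write $\widehat\calK_{g,N}$ and $\calK_{g,N}$ for the unions over all $\tau$.
\end{definition}

The next lemma compares the two loci; it plays no other role.

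\begin{lm}\label{lm:primitive}
An integral pair is primitive if and only if $z$ does not factor through an isogeny $E'\to E_\tau$ of degree greater than one. Moreover, $\widehat\calK_{g,N}$ is the disjoint union of the loci $\calK_{g,M}$ over all divisors $M$ of $N$.
\end{lm}
\begin{proof}
The periods of $dz$ form a subgroup $\Lambda'\subset\Lambda$, and $z$ lifts to $\CC/\Lambda''$, for $\Lambda''\subset\Lambda$, exactly when $\Lambda'\subset\Lambda''$. As $z$ is not constant, $\CC/\Lambda'$ is compact. By \eqref{periods}, $\Gamma$ is the lattice dual to $\Lambda'$, while $\ZZ\Phi_1+\ZZ\Phi_2$ is dual to $\Lambda$. This proves the first claim. Also by \eqref{periods}, the classes $[\Phi_1],[\Phi_2]$ are the pullbacks of an oriented basis of $H^1(E_\tau,\ZZ)$, so that $N=[\Phi_1]\cdot[\Phi_2]$. Hence a pair spanning a sublattice of index $d$ in $\Gamma$ has $d$ times the degree of any primitive pair. Every $d\ge1$ occurs, which proves the second claim.
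\end{proof}

We can now state the theorem. Spectral curves and their marked points are described in section \ref{sec:CM}.

\begin{thm}[Grushevsky-Krichever \cite{grkr}]\label{thm:main}
The locus $\widehat\calK_{g,N}^\tau$ consists precisely of the genus $g$ normalizations $(\widetilde C_{cm},p)$ of spectral curves of the $N$-particle Calogero-Moser system on $E_\tau$. The locus $\calK_{g,N}^\tau$ consists precisely of those for which the projection $\widetilde C_{cm}\to E_\tau$ does not factor through an isogeny of degree greater than one.

Furthermore, each of these curves is obtained with the particles placed at any prescribed $N$ distinct points of $E_\tau$.
\end{thm}

\begin{rem}
The two loci are not distinguished in \cite{grkr}: the degree is defined there using a primitive pair, while the pair constructed there on a spectral curve need not be primitive. The theorem above covers both conventions. With the primitive one, the condition on isogenies cannot be omitted, see remark \ref{rem:example}.
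\end{rem}

\section{The Calogero-Moser locus via tangential polynomials}
Fix $\tau$, write $E=E_\tau$, and let $\sigma,\zeta,\wp$ be the Weierstrass functions of $\Lambda$. Put $\xi(z):=\zeta(z)-\eta z$, where $\eta=\zeta(z+1)-\zeta(z)$. Legendre's relation says that
\begin{equation}\label{legendre}
 \xi(z+m+n\tau)=\xi(z)-2\pi i n\qquad (m,n\in\ZZ).
\end{equation}
Given a non-constant map $z:C\to E$, near each point of $z^{-1}(0)$ we regard $z$ as a holomorphic function vanishing at that point. This gives a meaning to $\zeta(z)$ near $z^{-1}(0)$.

\begin{definition}
A meromorphic function $k$ on $C$ is {\em tangential at} $p\in z^{-1}(0)$ if it is holomorphic outside $z^{-1}(0)$, and the only pole of $k+\zeta(z)$ on $z^{-1}(0)$ is a simple pole at $p$.
\end{definition}
Equivalently, the multivalued function $k+\xi(z)$ on $C$, whose branches differ by constants, has a simple pole at $p$ and no other poles.

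\begin{prop}\label{prop:function}
A non-constant map $z:(C,p)\to(E,0)$ is the map \eqref{cover} of an integral pair of modulus $\tau$ if and only if there is a function on $C$ tangential at $p$.
\end{prop}
\begin{proof}
The function and the pair are related by
\begin{equation}\label{pair}
 2\pi i\,\Phi_1=d\big(k+\xi(z)\big),\qquad \Phi_2=\tau\Phi_1+dz.
\end{equation}
If $k$ is tangential at $p$, these differentials have double poles at $p$, with ratio $\tau$, and no other poles. By \eqref{legendre}, over a loop with $\int_\gamma dz=m+n\tau$ their periods are $-n$ and $m$. So they form an integral pair with map $z$. Conversely, given such a pair, \eqref{periods} and \eqref{legendre} show that $k:=2\pi i\int\Phi_1-\xi(z)$ is single-valued. It is tangential at $p$, since the only pole of $\int\Phi_1$ is a simple one at $p$.
\end{proof}

We now express this condition in terms of the equation satisfied by $k$. Let $\calA$ be the ring of meromorphic functions on $E$ that are holomorphic outside $0$.

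\begin{definition}
For a non-zero polynomial $R(k,z)\in\calA[k]$, let $\nu(R)$ be the largest order of pole at $z=0$ among the coefficients of $R(\phi-\zeta(z),z)$, viewed as a polynomial in $\phi$. We call $R$ {\em tangential} if it is monic of positive degree and $\nu(R)\le1$.
\end{definition}
Thus $\nu(R)$ is the order of the pole of $R(a-\zeta(z),z)$ at $z=0$ for all but finitely many $a\in\CC$. In particular $\nu(RS)=\nu(R)+\nu(S)$.

\begin{lm}\label{lm:irred}
A tangential polynomial $R$ has $\nu(R)=1$ and is irreducible over the field $\CC(E)$.
\end{lm}
\begin{proof}
Let $S=k^d+s_1k^{d-1}+\ldots$, with $d\geq1$, be a monic factor of $R$. Its roots are locally bounded on $E\setminus\{0\}$, so $S\in\calA[k]$. The coefficient of $\phi^{d-1}$ in $S(\phi-\zeta(z),z)$ is $s_1-d\,\zeta$. It has residue $-d$ at $0$, because $s_1\in\calA$ has no residue. Hence $\nu(S)\ge1$, and both claims follow from the additivity of $\nu$.
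\end{proof}

\begin{prop}\label{prop:polynomial}
Let $z:C\to E$ have degree $N$, let $k$ be a meromorphic function on $C$ holomorphic outside $z^{-1}(0)$, and let
$$
 R(\kappa,w):=\prod_{s\in z^{-1}(w)}\big(\kappa-k(s)\big)\in\calA[\kappa]
$$
be its characteristic polynomial, the fiber being taken with multiplicities. Then $k$ is tangential at some point if and only if $R$ is tangential. In this case $C$ is the normalization of the curve $R=0$.
\end{prop}
\begin{proof}
Choose $a\in\CC$ generic, so that $f:=a-k-\zeta(z)$ has no zeroes on $z^{-1}(0)$. For small $w\ne0$ we have
$$
 R(a-\zeta(w),w)=\prod_{s\in z^{-1}(w)}f(s).
$$
Consider a point of $z^{-1}(0)$ where $z$ has multiplicity $e$ and $f$ has a pole of order $\ell\ge0$. It accounts for $e$ factors of this product, each of size comparable to $|w|^{-\ell/e}$, and so contributes $\ell$ to the order of the pole at $w=0$. Therefore $\nu(R)$ is the number of poles of $k+\zeta(z)$ on $z^{-1}(0)$, counted with multiplicity. By lemma \ref{lm:irred} this gives the equivalence. By the same lemma a tangential $R$ is the minimal polynomial of $k$, so that $k$ generates $\CC(C)$ over $\CC(E)$.
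\end{proof}

The following rigidity property is what reduces the theorem to linear algebra.

\begin{lm}\label{lm:fiber}
If $R_1,R_2$ are tangential and $R_1(k,z_0)=R_2(k,z_0)$ in $\CC[k]$ for one point $z_0\in E\setminus\{0\}$, then $R_1=R_2$.
\end{lm}
\begin{proof}
Otherwise let $r\in\calA$ be the leading coefficient of $R_1-R_2$. The substitution $k=\phi-\zeta(z)$ does not change leading coefficients, so $r$ has at most a simple pole at $0$. Such an elliptic function is constant. Since $r(z_0)=0$ we get $r=0$, a contradiction.
\end{proof}

\section{Spectral curves of the elliptic Calogero-Moser system}\label{sec:CM}
\begin{definition}
Let the positions $x_1,\ldots,x_N\in\CC$ be distinct modulo $\Lambda$, and let the momenta $q_1,\ldots,q_N\in\CC$ be arbitrary. The {\em Lax matrix} $L(z)$ of the elliptic Calogero-Moser system \cite{kr-cm}, normalized as in \cite{grkr}, has entries
$$
 L_{ii}=\frac{q_i}{2},\qquad
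 L_{ij}=\frac{\sigma(z-x_i+x_j)}{\sigma(z)\,\sigma(x_i-x_j)}\,e^{\zeta(z)(x_i-x_j)}\quad (i\ne j).
$$
They are $\Lambda$-periodic in $z$ and holomorphic outside $\Lambda$. The {\em spectral polynomial} is $R_{cm}(k,z):=\det(kI+L(z))$. We denote by $\widetilde C_{cm}$ the normalization of the closure in $\PP^1\times E$ of the {\em spectral curve} $\{R_{cm}=0\}\subset\CC\times(E\setminus\{0\})$.
\end{definition}

\begin{prop}\label{prop:spectral}
Every spectral polynomial is tangential.
\end{prop}
\begin{proof}
Conjugating $L$ by $\diag(e^{\zeta(z)x_i})$ removes the exponential factors, so $R_{cm}\in\calA[k]$. After this conjugation every entry of $(\phi-\zeta(z))I+L(z)$, on or off the diagonal, equals $-1/z$ plus a function holomorphic at $z=0$. Subtracting the first row from the others leaves a pole in the first row only. Hence the determinant has at most a simple pole.
\end{proof}

By lemma \ref{lm:irred}, $\widetilde C_{cm}$ is therefore connected, $z$ has degree $N$ on it, and $R_{cm}$ is the characteristic polynomial of $k$. By proposition \ref{prop:polynomial}, $k$ is tangential at a point $p\in\widetilde C_{cm}$, which we take as the marked point. (The residue theorem for $k\,dz$ gives ${\rm res}_p\,(k+\zeta(z))dz=N$. So $z$ is a local coordinate at $p$ and $k=(N-1)/z+O(1)$ there, which is the branch marked in \cite{grkr}.)

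For the converse of proposition \ref{prop:spectral} we need the solution of the additive inverse eigenvalue problem. The argument below is the standard one by homogenization; for a topological proof see \cite{al}.

\begin{lm}[Friedland \cite{fr}]\label{lm:friedland}
For any complex $N\times N$ matrix $A$ and any monic $P\in\CC[k]$ of degree $N$, there is a diagonal matrix $Y$ with $\det(kI+Y+A)=P(k)$.
\end{lm}
\begin{proof}
Write $P=k^N+\sum_{j=1}^N c_jk^{N-j}$ and
$$
 \det\big(kI+\diag(y_1,\ldots,y_N)+tA\big)=k^N+\sum_{j=1}^N h_j(y,t)\,k^{N-j},
$$
where $h_j$ is homogeneous of degree $j$. The $N$ homogeneous equations $h_j(y,t)=c_jt^j$ in $N+1$ unknowns have a solution $(y,t)\ne0$. If $t=0$, they say that $\prod(k+y_i)=k^N$, which forces $y=0$. Thus $t\neq0$, and we rescale the solution to have $t=1$.
\end{proof}

\begin{prop}\label{prop:realize}
Let $R$ be a tangential polynomial of degree $N$. For any positions $x_1,\ldots,x_N$ distinct modulo $\Lambda$ there are momenta for which $R_{cm}=R$.
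\end{prop}
\begin{proof}
Fix $z_0\ne0$ in $E$. The off-diagonal part of $L(z_0)$ depends only on the positions, so by lemma \ref{lm:friedland} we can choose the momenta to have $R_{cm}(k,z_0)=R(k,z_0)$. Then $R_{cm}=R$ by proposition \ref{prop:spectral} and lemma \ref{lm:fiber}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We have seen that on $\widetilde C_{cm}$ the map $z$ has degree $N$ and the function $k$ is tangential at $p$. By proposition \ref{prop:function}, $z$ is the map of an integral pair of modulus $\tau$. Thus $(\widetilde C_{cm},p)\in\widehat\calK_{g,N}^\tau$, where $g$ is the genus of $\widetilde C_{cm}$.

Conversely, let $(C,p)$ have an integral pair of modulus $\tau$ and degree $N$. Proposition \ref{prop:function} gives a function $k$ tangential at $p$. By proposition \ref{prop:polynomial}, its characteristic polynomial $R$ is tangential of degree $N$, and $C$ is the normalization of the curve $R=0$. By proposition \ref{prop:realize}, $R$ is a spectral polynomial, with any prescribed positions. The resulting isomorphism $C\simeq\widetilde C_{cm}$ respects $k$ and $z$, and hence the marked points.

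In both directions the map \eqref{cover} is the projection of the spectral curve to $E$, so the description of $\calK_{g,N}^\tau$ follows from lemma \ref{lm:primitive}.
\end{proof}

Proposition \ref{prop:spectral} and lemmas \ref{lm:fiber} and \ref{lm:friedland} also recover the fact, shown in \cite{pd}, that spectral curves depend on $N$ free parameters.

\begin{cor}
For any $z_0\in E\setminus\{0\}$, the map $R_{cm}\mapsto R_{cm}(k,z_0)$ is a bijection from the set of $N$-particle spectral polynomials onto the set of monic polynomials of degree $N$.
\end{cor}

\begin{rem}\label{rem:example}
Non-primitive pairs do occur on spectral curves. For $N=2$, $q_1=q_2=0$ and $x_1-x_2=1/2$ one finds $R_{cm}=k^2-\wp(z)+\wp(1/2)$. Since $\wp(z)-\wp(1/2)$ has one double zero and one double pole, $\widetilde C_{cm}$ is an unramified double cover of $E$, and has genus one. On the other hand $\calK_{1,2}$ is empty by lemma \ref{lm:primitive}, because in genus one the map $z$ is itself an isogeny. In general, lemma \ref{lm:primitive} and theorem \ref{thm:main} show that a pointed curve lies in $\calK_{g,N}$ exactly when $N$ is the smallest number of particles for which it is a normalized spectral curve, and that the other possible numbers of particles are the multiples of $N$.
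\end{rem}

\end{document}
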